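\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bussproofs}

\title{Circular Proofs and Uniform Lyndon Interpolation for Japaridze's Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\EnableBpAbbreviations
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\GLP}{\mathsf{GLP}}
\newcommand{\GLPS}{\mathsf{GLPS}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\di}[1]{\langle #1\rangle}
\newcommand{\sep}[1]{\mathbin{/_{\!#1}}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ov}{\overline}

\begin{document}
\maketitle

\begin{abstract}
We give a cut-free system of circular proofs for the polymodal provability logic $\GLP$ and prove that $\GLP$ has uniform Lyndon interpolation. The interpolants are explicit and have single exponential size. This bound is optimal, and it is new already for $\GL$. When the modalities are indexed by an arbitrary linear order, Lyndon interpolation always holds, while uniform interpolation holds if and only if every non-maximal index has an immediate successor.
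\end{abstract}

\section{Introduction}
Japaridze's logic $\GLP$ \cite{Jap86} extends G\"odel-L\"ob logic $\GL$ by a sequence of modalities that stand for stronger and stronger notions of provability. Shamkanov \cite{Sha14} showed that $\GL$ is obtained from a sequent calculus for $\mathsf{K4}$ by allowing circular proofs, and he derived Lyndon interpolation for $\GL$ from this. In the present paper we extend both theorems to $\GLP$, and in fact to the logic $\GLP_\Lambda$ of any linear order $\Lambda$ of modalities \cite{BFJ14}. A cut-free calculus of nested sequents for $\GLP$ was given in \cite{Sha15}. In our system cycles take the place of the diagonal formula of the modal rule, so that no rule changes polarities.

Uniform interpolation for $\GL$ is due to Shavrukov \cite{Shav93} (see also \cite{Vis96,Bil07}), Lyndon interpolation to Shamkanov \cite{Sha11}, and their common strengthening, uniform Lyndon interpolation, to Kurahashi \cite{Kur20}. Sierra Miranda and Studer recently used non-well-founded proofs to obtain the last property for Solovay's logic $\mathsf S$, for Sacchetti's logics, and for the bimodal logics $\mathsf{CS}$, $\mathsf{CSM}$ and $\mathsf{ER}$ \cite{SS26a,SS26b,SS26c}. The logic $\GLP$ is known to have Craig interpolation \cite{Ign93} and uniform interpolation \cite{Sha11}. To our knowledge, Lyndon interpolation has not been established even for its bimodal fragment. The difficulty is that $\GLP$ is Kripke incomplete, and the standard reduction to its Kripke complete subsystem $\mathsf J$ \cite{Bek10} uses boxed subformulas in both polarities. We prove uniform Lyndon interpolation for $\GLP$ and for its extension by the reflection schema.

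Our uniform interpolant of a formula with $n$ subformulas has $O(n^24^n)$ subformulas. Ten Cate, Kuijer and Wolter \cite[Section 3]{CKW26} report that even for $\GL$ only non-elementary constructions of uniform interpolants are known, whereas the known lower bounds are exponential \cite{CKW26,PF25}. Thus we close this gap. We also determine the orders $\Lambda$ for which $\GLP_\Lambda$ has uniform interpolation. All ordinals are among them, but the rationals are not. So the corollary in \cite[Section 3]{BFJ14} that asserts uniform interpolation for every linear order needs a restriction.

The next section fixes the notation. In Section 3 we introduce the circular system and match it with a notion of tableau. In Section 4 we write down the interpolants and use tableaux to verify them. The last section shows that the results are sharp.

\section{Preliminaries}
Fix a non-empty linear order $\Lambda$, whose elements are called \textit{indices}. \textit{Formulas} are taken in negation normal form:
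\[ A ::= P \mid \ov P \mid \top \mid \bot \mid (A\wedge A) \mid (A\vee A) \mid [k]A \mid \di{k}A \qquad (k\in\Lambda). \]
Atoms $P$ and their complements $\ov P$ are \textit{literals}. The \textit{negation} $\ov A$ is obtained from $A$ by interchanging $P$ with $\ov P$, $\top$ with $\bot$, $\wedge$ with $\vee$, and $[k]$ with $\di k$. We write $A\to B$ for $\ov A\vee B$ and define $\leftrightarrow$ as usual. \textit{Boxes} $[k]A$ and \textit{diamonds} $\di kA$ are the \textit{modal formulas of index $k$}.

By $\Sub(A)$ we denote the set of subformulas of $A$, where a literal has no proper subformulas. Put $\Cl(A)=\Sub(A)\cup\Sub(\ov A)$. The same notation is used for sets of formulas. As in \cite{CKW26}, the \textit{size} $|A|$ is the number of elements of $\Sub(A)$.

The logic $\GLP_\Lambda$ is given by the following axioms and rules.

\textit{Axioms:}
\begin{itemize}
\item[(i)] Boolean tautologies;
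\item[(ii)] $[k](A\to B)\to([k]A\to[k]B)$;
\item[(iii)] $[k]([k]A\to A)\to[k]A$;
\item[(iv)] $[j]A\to[k]A$ for $j<k$;
\item[(v)] $\di jA\to[k]\di jA$ for $j<k$.
\end{itemize}

\textit{Rules:} modus ponens, $A/[k]A$.

\medskip
The logic $\GLPS_\Lambda$ is the closure under modus ponens of the theorems of $\GLP_\Lambda$ and all formulas $[k]A\to A$. For a one-element order these two logics are $\GL$ and $\mathsf S$, and $\GLP$ is $\GLP_\omega$.

A \textit{type} is a set $t$ of formulas that contains neither $\bot$ nor a pair $P,\ov P$, contains both conjuncts of each of its conjunctions, and contains at least one disjunct of each of its disjunctions. A type need not decide any given formula. It is \textit{reflexive} if $[k]A\in t$ always implies $A\in t$. For types $t$ and $s$, we write $t\rhd_k s$ if
\begin{itemize}
\item[(R1)] $[j]A\in t$ and $j\le k$ imply $A\in s$ and $[j]A\in s$;
\item[(R2)] $[j]A\in s$ and $j<k$ imply $[j]A\in t$.
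\end{itemize}
Note that $t\rhd_k s$ implies $t\rhd_j s$ for all $j<k$.

A \textit{world} is a maximal $\GLP_\Lambda$-consistent set of formulas. Every world is a type. For a world $X$ and a finite set $\Phi$ of formulas, let $h_\Phi(X)$ be the tuple that lists, for the indices $k$ occurring in $\Phi$ in increasing order, the number of diamonds of index $k$ in $X\cap\Phi$. These tuples are compared lexicographically.

\begin{lem}\label{worlds}
Let $X$, $Y$ range over worlds.
\begin{itemize}
\item[(a)] If $X\rhd_kY$, then $X$ and $Y$ contain the same modal formulas of index less than $k$, and every diamond of index $k$ in $Y$ belongs to $X$.
\item[(b)] $[k]A\in X$ iff $A\in Y$ for all $Y$ with $X\rhd_kY$. Dually, $\di kA\in X$ iff $A\in Y$ for some such $Y$.
\item[(c)] If $\di kA\in X$, then there is $Y$ with $X\rhd_kY$, $A\in Y$ and $\di kA\notin Y$. If moreover $\di kA\in\Phi$, then $h_\Phi(Y)<h_\Phi(X)$.
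\end{itemize}
\end{lem}
\begin{proof}
Item (a) follows from (R1) and (R2) by passing to negations. For (b), it suffices to see that $\rhd_k$ is the accessibility relation of the canonical model. Suppose $\{A:[k]A\in X\}\subset Y$. Then (R1) holds because $[j]A$ implies $[k]A\wedge[k][j]A$ for $j\le k$, and (R2) holds by axiom (v). The converse is trivial. Item (c) follows from (a), (b) and the dual form $\di kA\to\di k(A\wedge[k]\ov A)$ of axiom (iii).
\end{proof}

\section{Circular Proofs and Tableaux}
A \textit{sequent} is a finite set $\Gamma$ of formulas. We write $\Gamma^\sharp$ for its disjunction and $\ov\Gamma$ for the set of negations of its members, and we put
\[ \Gamma^{(k)}=\{\,B,\ \di jB \;:\; \di jB\in\Gamma,\ j\le k\,\}. \]
A \textit{chain} is an expression
\[ H=\Gamma_0\sep{k_1}\Gamma_1\sep{k_2}\cdots\sep{k_n}\Gamma_n,\qquad n\ge0,\quad k_1<\dots<k_n, \]
which is read as $\Gamma_0^\sharp\vee[k_1](\Gamma_1^\sharp\vee\dots\vee[k_n]\Gamma_n^\sharp)$. Sequents are the chains with $n=0$. By $H_i$ we denote the initial segment of $H$ that ends with $\Gamma_i$. The \textit{extension} $H,\Sigma$ is obtained by adding the formulas of $\Sigma$ to the last component of $H$.

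A chain is \textit{initial} if its last component contains $\top$ or a pair $P,\ov P$. With $H$ as above, the rules are:
\begin{align*}
&\AXC{$H,A$}\AXC{$H,B$}\LeftLabel{$\wedge$}\BIC{$H$}\DisplayProof
&&\text{if $A\wedge B\in\Gamma_n$, $A\notin\Gamma_n$, $B\notin\Gamma_n$;}\\[1ex]
&\AXC{$H,A,B$}\LeftLabel{$\vee$}\UIC{$H$}\DisplayProof
&&\text{if $A\vee B\in\Gamma_n$, $\{A,B\}\not\subset\Gamma_n$;}\\[1ex]
&\AXC{$H_i\sep{k}\Gamma_n^{(k)},A$}\LeftLabel{$[k]$}\UIC{$H$}\DisplayProof
&&\text{if $[k]A\in\Gamma_n$, $i=|\{m:k_m<k\}|$;}\\[1ex]
&\AXC{$H_{n-1},\di jA$}\LeftLabel{$\mathsf{back}$}\UIC{$H$}\DisplayProof
&&\text{if $n>0$, $\di jA\in\Gamma_n\setminus\Gamma_{n-1}$, $j<k_n$.}
\end{align*}
Premises consist of subformulas of the conclusion, so polarities are preserved. The rule $\mathsf{back}$ expresses axiom (v). It is akin to the corresponding propagation rule of \cite{Sha15} and to the restart rules of Gor\'e and Lellmann \cite{GL19}.

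An \textit{$\infty$-proof} is a possibly infinite tree built by these rules, all of whose leaves are initial. A \textit{circular proof} is a finite such tree in which each leaf is either initial or linked to a node strictly below it that carries the same chain. No further condition is imposed on infinite branches or cycles. If $\Lambda$ has one element, then $\mathsf{back}$ never applies and only the last component matters, so we recover a set-based version of the system of \cite{Sha14}.

Here are proofs of instances of axioms (v) and (iii). We use the abbreviations $\Sigma=\{[0]\ov P,[1]\di0P\}$, $D=[0]P\wedge\ov P$, $\Gamma=\{\di0D,[0]P\}$ and $\Delta=\{\di0D,D,P\}$. The two starred nodes are linked.
\[
\AXC{$\Sigma,\di0P\sep0\di0P,P,\ov P$}
\LeftLabel{$[0]$}\UIC{$\Sigma,\di0P$}
\LeftLabel{$\mathsf{back}$}\UIC{$\Sigma\sep1\di0P$}
\LeftLabel{$[1]$}\UIC{$\Sigma$}
\DisplayProof
\qquad
\AXC{$\Gamma\sep0\Delta\ \ (*)$}
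\LeftLabel{$[0]$}\UIC{$\Gamma\sep0\Delta,[0]P$}
\AXC{$\Gamma\sep0\Delta,\ov P$}
\LeftLabel{$\wedge$}\BIC{$\Gamma\sep0\Delta\ \ (*)$}
\LeftLabel{$[0]$}\UIC{$\Gamma$}
\DisplayProof
\]

The role of countermodels will be played by tableaux. A \textit{tableau} is a finite tree in which every node $u$ is labelled by a finite type $t(u)$ and every edge by an index, in such a way that
\begin{itemize}
\item if $v$ is a \textit{$k$-child} of $u$, that is, a child along an edge of index $k$, then $t(u)\rhd_kt(v)$;
\item if $\di kA\in t(u)$, then $A\in t(v)$ for some $k$-child $v$ of $u$.
\end{itemize}
It is a tableau \textit{for} a set $\Sigma$ if the label of its root includes $\Sigma$.

\begin{thm}\label{main1}
For every sequent $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\GLP_\Lambda\vdash\Gamma^\sharp$;
\item $\Gamma$ has an $\infty$-proof;
\item $\Gamma$ has a circular proof;
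\item there is no tableau for $\ov\Gamma$.
\end{enumerate}
\end{thm}

The theorem follows from the next four lemmas. Let $\mathcal C$ be the set of chains whose components are subsets of $\Sub(\Gamma)$ and whose indices occur in $\Gamma$. It is finite, since the indices $k_1,\dots,k_n$ of a chain increase. If the conclusion of an inference lies in $\mathcal C$, then so do its premises.

\begin{lem}
$\Gamma$ has an $\infty$-proof iff it has a circular proof.
\end{lem}
\begin{proof}
A circular proof unravels to an $\infty$-proof. Conversely, for each non-initial chain of an $\infty$-proof, fix one inference of that proof with this conclusion. Apply the fixed inferences upwards from $\Gamma$, and stop each branch at an initial chain or at the first repetition. As $\mathcal C$ is finite, the result is a circular proof.
\end{proof}

\begin{lem}
If $\Gamma$ has an $\infty$-proof, then $\GLP_\Lambda\vdash\Gamma^\sharp$.
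\end{lem}
\begin{proof}
Put $h=h_{\Cl(\Gamma)}$. A \textit{refutation} of $H\in\mathcal C$ is a sequence of worlds $X_0,\dots,X_n$ such that $X_m\cap\Gamma_m=\emptyset$ for all $m$, the worlds $X_{m-1}$ and $X_m$ contain the same modal formulas of index less than $k_m$, and $h(X_0)>\dots>h(X_n)$. Its \textit{weight} is the sequence
\[ (h(X_0),-|\Gamma_0|,\ \dots,\ h(X_n),-|\Gamma_n|,\ \infty), \]
where $|\Gamma_m|$ is the cardinality of $\Gamma_m$ and $\infty$ exceeds all values of $h$. There are finitely many weights, and we order them lexicographically.

We claim that if the conclusion of an inference has a refutation, then some premise has a refutation of smaller weight. For $\wedge$ and $\vee$, the same worlds refute a premise, and $\Gamma_n$ grows. For $\mathsf{back}$, we have $\di jA\notin X_n$ and hence $\di jA\notin X_{n-1}$. So $X_0,\dots,X_{n-1}$ refute the premise, and $\Gamma_{n-1}$ grows.

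For the rule $[k]$, we have $\di k\ov A\in X_n$. Take $Y$ given by Lemma \ref{worlds}(c). Then $A\notin Y$, and $Y$ is disjoint from $\Gamma_n^{(k)}$ by (R1). Since $k\le k_m$ for $m>i$, the worlds $X_i,\dots,X_n,Y$ agree on modal formulas of index less than $k$. Also $h(Y)<h(X_n)$. Hence $X_0,\dots,X_i,Y$ is a refutation of the premise. In its weight, $h(Y)$ replaces the larger entry $h(X_{i+1})$, or $\infty$ if $i=n$. This proves the claim.

Initial chains have no refutations. So, by the claim, no chain in an $\infty$-proof of $\Gamma$ has one. In particular, every world meets $\Gamma$, and $\Gamma^\sharp$ is provable.
\end{proof}

\begin{lem}
If $\Gamma$ has no $\infty$-proof, then there is a tableau for $\ov\Gamma$.
\end{lem}
\begin{proof}
Put $\mathcal C_0=\mathcal C$. Let $\mathcal C_{r+1}$ consist of those chains of $\mathcal C$ that are initial or are conclusions of an inference with all premises in $\mathcal C_r$. This sequence decreases and stabilizes, and all members of its intersection have $\infty$-proofs. Let the \textit{rank} $\rho(H)$ be the least $r$ with $H\notin\mathcal C_r$, or $\infty$ if there is none. Then $\rho(\Gamma)$ is finite. A chain of finite rank is not initial, and every inference with this conclusion has a premise of smaller rank.

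Call a chain \textit{minimal} if its rank is finite and none of its extensions in $\mathcal C$ has smaller rank. Every chain of finite rank has a minimal extension of no greater rank. If $H$ is minimal, then the rules $\wedge$ and $\vee$ do not apply to it, so $\ov{\Gamma_n}$ is a type. Call $H$ \textit{good} if $H_0,\dots,H_n$ are minimal, $\rho(H_0)>\dots>\rho(H_n)$, and, for $1\le m\le n$, every diamond of index less than $k_m$ in $\Gamma_{m-1}$ belongs to $\Gamma_m$. A minimal extension of $\Gamma$ is good. So it suffices to prove, by induction on $\rho(H)$, that $\ov{\Gamma_n}$ labels the root of a tableau whenever $H$ is good.

Let $[k]A\in\Gamma_n$, and let $i$ be as in the rule $[k]$. Since $H$ is good and $k\le k_m$ for $m>i$,
\begin{equation}\label{pass}
\text{every diamond of index less than $k$ in $\Gamma_i$ belongs to $\Gamma_n$.}
\end{equation}
The premise of the rule has a minimal extension $H'=H_i\sep k\Delta$ with $\rho(H')<\rho(H)\le\rho(H_i)$. By \eqref{pass} and $\Gamma_n^{(k)}\subset\Delta$, the chain $H'$ is good. Hence $\ov\Delta$ labels the root of a tableau. Clearly $\ov A\in\ov\Delta$.

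Let us check that $\ov{\Gamma_n}\rhd_k\ov\Delta$. Condition (R1) is the inclusion $\Gamma_n^{(k)}\subset\Delta$. For (R2), let $\di jB\in\Delta$ with $j<k$. If $\di jB\notin\Gamma_i$, then $\mathsf{back}$ applies to $H'$ and gives $\rho(H_i,\di jB)<\rho(H')<\rho(H_i)$, contrary to the minimality of $H_i$. So $\di jB\in\Gamma_i$, and $\di jB\in\Gamma_n$ by \eqref{pass}.

Attaching these tableaux, one for each box in $\Gamma_n$, to a root labelled by $\ov{\Gamma_n}$ completes the induction.
\end{proof}

The remaining implication is the essential one, because the labels of a tableau say nothing about the formulas used in a Hilbert-style proof. The idea of restoring axiom (iv) by adding copies of points comes from Beklemishev's blow-up construction \cite{Bek10}. Here we start from partial labels instead of a model, and a maximality argument replaces the explicit iteration.

\begin{lem}\label{completion}
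If there is a tableau for $\ov\Gamma$, then $\GLP_\Lambda\nvdash\Gamma^\sharp$.
\end{lem}
\begin{proof}
Suppose that we have both a tableau for $\ov\Gamma$ and a Hilbert-style proof of $\Gamma^\sharp$. Let $\Phi$ be a finite set, closed under subformulas and negation, that contains all formulas of the tableau and of the proof. Rename the indices occurring in $\Phi$ or on edges as $0,\dots,N-1$, keeping their order.

Let $0\le k\le N$. A \textit{$k$-model} is a finite, possibly empty, Kripke model with transitive relations $R_k,\dots,R_{N-1}$ such that their union is acyclic and
\begin{equation}\label{euclid}
xR_jy\ \text{ and }\ k\le i<j\quad\Longrightarrow\quad\text{$x$ and $y$ have the same $R_i$-successors.}
\end{equation}
A \textit{$k$-context} is a sequence $\sigma=(\Sigma_0,\dots,\Sigma_{k-1})$ of subsets of $\Phi$. Formulas of $\Phi$ are evaluated in a $k$-model \textit{under $\sigma$} in the usual way, with the following clause for $j<k$: the formula $\di jA$ is true iff $A\in\Sigma_j$, and $[j]A$ is true iff $\ov A\notin\Sigma_j$. The model is \textit{monotone} under $\sigma$ if, for all $A\in\Phi$,
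\begin{equation}\label{mono}
xR_jy,\ \ k\le i<j,\ \ y\models A\quad\Longrightarrow\quad z\models A\text{ for some $z$ with $xR_iz$.}
\end{equation}
A point \textit{realizes} a node $v$ of the tableau if all formulas of $t(v)$ are true at it. Let $T_k(u)$ be the set of nodes reachable from $u$ by a non-empty path of edges with indices at least $k$. A $k$-context \textit{suits} $u$ if it makes true all modal formulas of index less than $k$ in the labels of $u$ and of the nodes of $T_k(u)$.

\medskip
\noindent\textit{Claim. If a $k$-context $\sigma$ suits $u$, then there is a $k$-model with a point $r$ without predecessors such that, under $\sigma$, the model is monotone, $r$ realizes $u$, and every other point realizes some node of $T_k(u)$.}
\medskip

We use downward induction on $k$ and, for fixed $k$, induction on the height of the subtree at $u$. For $k=N$, take a single point at which exactly the atoms belonging to $t(u)$ are true. It realizes $u$, because $t(u)$ is a type and its modal formulas are true under $\sigma$.

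Let $k<N$, and put $U=\{u\}\cup T_{k+1}(u)$. Call a $k$-model a \textit{base} if, under $\sigma$, it is monotone, each of its points realizes a node of $T_k(u)$, and each $k$-child $v$ of a node of $U$ is realized in it. For every such $v$ we have $\{v\}\cup T_k(v)\subset T_k(u)$, so $\sigma$ suits $v$. The disjoint union of the models given for these $v$ by the inner induction hypothesis is a base. For a base $\mathcal P$, let $\Sigma(\mathcal P)$ be the set of formulas of $\Phi$ true somewhere in $\mathcal P$. Fix a base $\mathcal P$ for which $\Sigma(\mathcal P)$ is maximal under inclusion.

The $(k+1)$-context $\sigma'=(\sigma,\Sigma(\mathcal P))$ suits $u$. Indeed, let $v\in U$. Only formulas of index $k$ need checking. If $\di kA\in t(v)$, then $A$ belongs to the label of a $k$-child of $v$, so $A\in\Sigma(\mathcal P)$. If $[k]A\in t(v)$, then $[k]A\in t(u)$ by (R2). By (R1), $A$ belongs to the labels of all nodes of $T_k(u)$. So $A$ is true throughout $\mathcal P$, and $\ov A\notin\Sigma(\mathcal P)$.

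The outer induction hypothesis for $\sigma'$ and $u$ gives a $(k+1)$-model $\mathcal Q$ with a point $r$. Let $\mathcal M$ be the disjoint union of $\mathcal P$ and $\mathcal Q$, with all pairs from $\mathcal Q\times\mathcal P$ added to $R_k$. This is a $k$-model. By induction on formulas, truth in $\mathcal M$ under $\sigma$ agrees with truth in $\mathcal P$ under $\sigma$ and with truth in $\mathcal Q$ under $\sigma'$. So it only remains to prove that $\mathcal M$ is monotone.

Call $y\in\mathcal Q$ \textit{old} if all formulas of $\Phi$ true at $y$ lie in $\Sigma(\mathcal P)$. Condition \eqref{mono} is inherited from $\mathcal P$ and $\mathcal Q$, except when $x,y\in\mathcal Q$ and $i=k$. In that case $y\ne r$, and the condition holds if $y$ is old. Suppose that some $y\in\mathcal Q\setminus\{r\}$ is not old. By acyclicity, we can choose $y$ so that all other points of $\mathcal Q$ reachable from $y$ are old. Let $\mathcal P'$ be the submodel of $\mathcal M$ consisting of $\mathcal P$, $y$ and these points. It is a generated submodel, it does not contain $r$, and $y$ has no predecessor in it. Hence $\mathcal P'$ is monotone and is a base. But $\Sigma(\mathcal P')\supsetneq\Sigma(\mathcal P)$, a contradiction. The claim is proved.

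Apply the claim to $k=0$, the empty context and the root of the tableau. In the resulting model all axioms of the given proof are true everywhere. For (iii) this holds because the relations are transitive and conversely well-founded, for (iv) by \eqref{mono} applied to $\ov A$, and for (v) by \eqref{euclid}. Hence $\Gamma^\sharp$ is true everywhere. But all formulas of $\ov\Gamma$ are true at $r$, a contradiction.
\end{proof}

Theorem \ref{main1} is proved. From now on, $\Lg$ stands for either $\GLP_\Lambda$ or $\GLPS_\Lambda$. An \textit{$\Lg$-tableau} is an arbitrary tableau in the first case, and a tableau whose root has a reflexive label in the second.

\begin{cor}\label{cons}
A finite set $\Sigma$ is $\Lg$-consistent iff there is an $\Lg$-tableau for it. The tableau can be chosen so that it involves only formulas from $\Sub(\Sigma)$ and indices occurring in $\Sigma$.
\end{cor}
\begin{proof}
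Put $\Phi=\Sub(\Sigma)$. By Lemma \ref{worlds}(c) and induction on $h_\Phi(X)$, the set $X\cap\Phi$ labels the root of a tableau of the stated kind, for every world $X$. A maximal $\Lg$-consistent extension of $\Sigma$ is a world, and it is reflexive if $\Lg=\GLPS_\Lambda$. This gives one direction.

For $\GLP_\Lambda$, the converse is Lemma \ref{completion}. Now take a tableau for $\Sigma$ whose root label $t$ is reflexive. Adding conjunctions to $t$, we may assume that it contains $D=\bigwedge\Sigma$. Extend $\Lambda$ to $\Lambda'$ by a new greatest index $\infty$. Make the old root the $\infty$-child of a new root labelled by $\di\infty D$ and all boxes of $t$. Since $t$ is reflexive, this is a tableau. Hence $\GLP_{\Lambda'}\nvdash[\infty]\ov D$. On the other hand, $\GLP_{\Lambda'}\vdash[\infty]([k]E\to E)$ for $k\in\Lambda$: this formula follows from $[k]E$ by (iv) and from $\di k\ov E$ by (v). So $\GLP_{\Lambda'}\vdash[\infty]F$ for all theorems $F$ of $\GLPS_\Lambda$. Consequently $\GLPS_\Lambda\nvdash\ov D$.
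\end{proof}

\section{Uniform Lyndon Interpolation}
We use the refined vocabulary of \cite{Sha14}, which has a marked copy $L^\circ$ of each literal $L$. The set $w(A)$ contains $L$ if $L$ occurs in $A$ outside the scope of all modalities, and it contains $L^\circ$ if $L$ occurs in $A$ within the scope of a modality. For $\GLPS_\Lambda$ this distinction cannot be kept, as $[k]P\to P$ shows. So for this logic we identify $L^\circ$ with $L$, and $w(A)$ is just the set of literals of $A$.

Call $\Lambda$ \textit{right-discrete} if each of its non-maximal elements has an immediate successor. Every ordinal is right-discrete.

\begin{thm}\label{main2}
Let $A$ be a formula of size $n$.
\begin{enumerate}
\item \textup{(Lyndon interpolation.)} If $\Lg\vdash A\to B$, then there is $C$ such that $w(C)\subset w(A)\cap w(B)$, $\Lg\vdash A\to C$ and $\Lg\vdash C\to B$.
\item \textup{(Uniform Lyndon interpolation.)} Let $\Lambda$ be right-discrete, and let $V$ be a set of literals and marked literals. Then there is $C$ such that $w(C)\subset w(A)\cap V$, $\Lg\vdash A\to C$, and $\Lg\vdash C\to B$ for every $B$ with $\Lg\vdash A\to B$ and $w(A)\cap w(B)\subset V$.
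\end{enumerate}
In both cases $C$ can be taken of size $O(n^24^n)$ and of modal depth at most $4n$.
\end{thm}

Fix $A$, a set $V\subset w(A)$, and a finite set $K\subset\Lambda$ that contains all indices of $A$. An \textit{$A$-type} is a type $t\subset\Cl(A)$ that contains exactly one of $D,\ov D$ for each $D\in\Cl(A)$. There are at most $2^n$ of them, and $X\cap\Cl(A)$ is one for every world $X$. Let $d_k(t)$ be the number of diamonds of index $k$ in $t$. Suppose that $t\rhd_ks$ for $A$-types $t$ and $s$. Then $t$ and $s$ have the same modal formulas of index less than $k$, and every diamond of index $k$ in $s$ lies in $t$. So $d_k(s)\le d_k(t)$, with equality only if $t$ and $s$ also have the same modal formulas of index $k$.

We describe the transitions between $A$-types by a formula and omit the literals that are not allowed by $V$, much as is done with automata for the $\mu$-calculus in \cite{DH00}. Such a description is circular, and two familiar consequences of L\"ob's axiom remove the cycles. First, a diamond has a witness at which this diamond is false (cf. \cite{Vis96,Bil07}). Second, the reference of a box to itself can be replaced by $\top$, as in the fixed-point theorem for $\GL$.

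In the following definitions, $t$ and $s$ range over $A$-types and $k$ over $K$. Conjunctions and disjunctions are taken in a fixed order, the empty ones being $\top$ and $\bot$. Put
\begin{align*}
\lambda^0(t)&=\bigwedge\{L\in t: L\in V\},\qquad
\lambda^1(t)=\bigwedge\{L\in t: L^\circ\in V\},\\
\nu_k(s)&=\lambda^1(s)\wedge\delta_k(s)\wedge\bigwedge_{j\in K,\ j>k}(\delta_j(s)\wedge\beta_j(s)),\\
\gamma_k(t,s)&=\begin{cases}\nu_k(s)\wedge\beta_k(s)&\text{if $d_k(s)<d_k(t)$,}\\ \nu_k(s)&\text{otherwise,}\end{cases}\\
\delta_k(t)&=\bigwedge_{\di kD\in t}\di k\bigvee\{\gamma_k(t,s): t\rhd_ks,\ D\in s,\ \di kD\notin s\},\\
\beta_k(t)&=[k]\bigvee\{\gamma_k(t,s): t\rhd_ks\}.
\end{align*}
This is a legitimate recursion. We go downwards in $k$ and, for fixed $k$, upwards in $d_k(t)$. For each value of $d_k(t)$ we first define all $\delta_k(t)$ and then all $\beta_k(t)$. This is possible since $\delta_k(t)$ involves only types $s$ with $d_k(s)<d_k(t)$. The definitions show that
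\begin{equation}\label{dep}
\text{$\delta_k(t)$ and $\beta_k(t)$ depend only on the modal formulas of index $\le k$ in $t$.}
\end{equation}
Finally, put
\[ N(t)=\bigwedge_{k\in K}(\delta_k(t)\wedge\beta_k(t)),\qquad C=\bigvee_{t\ni A}(\lambda^0(t)\wedge N(t)). \]
If $\Lg=\GLPS_\Lambda$, the last disjunction is restricted to reflexive $t$. Literals enter $C$ only through $\lambda^0$, outside modalities, and through $\lambda^1$, inside them. Thus $w(C)\subset V$.

\begin{lem}\label{left}
$\Lg\vdash A\to C$.
\end{lem}
\begin{proof}
By induction along the recursion, we show that $\delta_k(t)$ and $\beta_k(t)$ belong to every world $X$ with $X\cap\Cl(A)=t$. Note that if $X\rhd_kY$ and $s=Y\cap\Cl(A)$, then $t\rhd_ks$ and $\lambda^1(s)\in Y$.

Let $\di kD\in t$. By Lemma \ref{worlds}(c), there is such a $Y$ with $D\in s$ and $\di kD\notin s$. The induction hypothesis gives $\gamma_k(t,s)\in Y$. By Lemma \ref{worlds}(b), the conjunct of $\delta_k(t)$ corresponding to $\di kD$ lies in $X$. For $\beta_k(t)$, the induction hypothesis gives $\gamma_k(t,Y\cap\Cl(A))\in Y$ for every $Y$ with $X\rhd_kY$. So $\beta_k(t)\in X$ by Lemma \ref{worlds}(b).

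Now let $X$ be a maximal $\Lg$-consistent set containing $A$, and let $t=X\cap\Cl(A)$. Then $\lambda^0(t)\wedge N(t)$ is a disjunct of $C$ and belongs to $X$.
\end{proof}

\begin{lem}\label{step}
Let $X$, $Y$ be worlds, $t$, $s$ be $A$-types, and $k\in K$. If $N(t)\in X$, $X\rhd_kY$, $t\rhd_ks$ and $\gamma_k(t,s)\in Y$, then $\lambda^1(s)\in Y$ and $N(s)\in Y$.
\end{lem}
\begin{proof}
We have to recover the conjuncts of $N(s)$ that are missing from $\gamma_k(t,s)$. For $j<k$, we have $\delta_j(s)=\delta_j(t)$ and $\beta_j(s)=\beta_j(t)$ by \eqref{dep}. These are conjunctions of modal formulas of index $j$ that lie in $X$, so they lie in $Y$ by Lemma \ref{worlds}(a). If $d_k(s)=d_k(t)$, then $\beta_k(s)=\beta_k(t)$ by \eqref{dep}. This is a box of index $k$ that lies in $X$, so it lies in $Y$ by (R1).
\end{proof}

Say that $K$ \textit{covers} a formula $B$ if, for every index $i$ of $A$ and every index $j>i$ of $B$, there is $k\in K$ with $i<k\le j$.

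\begin{lem}\label{right}
If $K$ covers $B$, $w(A)\cap w(B)\subset V$ and $\Lg\vdash A\to B$, then $\Lg\vdash C\to B$.
\end{lem}
\begin{proof}
For a formula $D$, let $\Sub^0(D)$ consist of all modal subformulas of $D$ and all subformulas that have an occurrence outside the scope of modalities. Let $\Sub^1(D)$ consist of all modal subformulas and all subformulas that have an occurrence within the scope of a modality. If $\Lg=\GLPS_\Lambda$, let both sets be $\Sub(D)$ instead. In all cases, these sets contain the immediate subformulas of their conjunctions and disjunctions.

For $\varepsilon\in\{0,1\}$, an \textit{$\varepsilon$-pair} is a pair $(X,t)$ such that $X$ is a world and either $t=\emptyset$, or $t$ is an $A$-type with $\lambda^\varepsilon(t)\in X$ and $N(t)\in X$. Its label is
\[ \ell^\varepsilon(X,t)=(t\cap\Sub^\varepsilon(A))\cup(X\cap\Sub^\varepsilon(\ov B)). \]
This label is a type. Indeed, both parts are types, so the only possible obstruction is a literal $L\in t\cap\Sub^\varepsilon(A)$ with $\ov L\in X\cap\Sub^\varepsilon(\ov B)$. Then $L\in\Sub^\varepsilon(B)$. Hence $w(A)\cap w(B)$, and so $V$, contains $L$ if $\varepsilon=0$ and $L^\circ$ if $\varepsilon=1$. So $L$ is a conjunct of $\lambda^\varepsilon(t)$, and $X$ contains both $L$ and $\ov L$, which is impossible. Furthermore, (R1) and (R2) can be checked for the two parts separately, which gives
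\begin{equation}\label{edge}
X\rhd_jY\ \text{ and }\ t\rhd_js\quad\Longrightarrow\quad\ell^\varepsilon(X,t)\rhd_j\ell^1(Y,s).
\end{equation}

Let $\Phi$ consist of the subformulas of $\ov B$ and of all formulas $N(s)$. By induction on $h_\Phi(X)$, we prove that the label of every $\varepsilon$-pair $(X,t)$ is the label of the root of a tableau. By \eqref{edge}, it suffices to find, for each $\di jD\in\ell^\varepsilon(X,t)$, a $1$-pair $(Y,s)$ with
\[ X\rhd_jY,\qquad t\rhd_js,\qquad D\in\ell^1(Y,s),\qquad h_\Phi(Y)<h_\Phi(X). \]

\textit{Case 1: $\di jD\in t\cap\Sub^\varepsilon(A)$.} Then $j\in K$, and the corresponding conjunct of $\delta_j(t)$ is a diamond in $X\cap\Phi$. Lemma \ref{worlds}(c) gives a world $Y$ with $X\rhd_jY$ and $h_\Phi(Y)<h_\Phi(X)$ that contains $\gamma_j(t,s)$ for some $s$ with $t\rhd_js$ and $D\in s$. By Lemma \ref{step}, $(Y,s)$ is a $1$-pair.

\textit{Case 2: $\di jD\in X\cap\Sub^\varepsilon(\ov B)$.} Lemma \ref{worlds}(c) gives a world $Y\ni D$ with $X\rhd_jY$ and $h_\Phi(Y)<h_\Phi(X)$. If $t=\emptyset$, or if $A$ has no index $\le j$, then $t\rhd_j\emptyset$ and we take $s=\emptyset$. Otherwise, let $k$ be the greatest element of $K$ with $k\le j$. We have $X\rhd_kY$ and $\beta_k(t)\in X$. So $Y$ contains $\gamma_k(t,s)$ for some $s$ with $t\rhd_ks$, and $(Y,s)$ is a $1$-pair by Lemma \ref{step}. It remains to see that $t\rhd_js$ when $k<j$. By the choice of $k$, the formula $A$ has no index in $(k,j]$. Since $K$ covers $B$, the index $k$ does not occur in $A$ either. Hence $\rhd_k$ and $\rhd_j$ coincide on $A$-types. This completes the induction.

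Suppose now that $\Lg\nvdash C\to B$. Some maximal $\Lg$-consistent set $X$ contains $\ov B$ and a disjunct $\lambda^0(t)\wedge N(t)$ of $C$. Then $(X,t)$ is a $0$-pair whose label contains $A$ and $\ov B$. If $\Lg=\GLPS_\Lambda$, then $t$ and $X$ are reflexive, and so is this label. Thus there is an $\Lg$-tableau for $\{A,\ov B\}$. By Corollary \ref{cons}, $\Lg\nvdash A\to B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For part 1, put $V=w(A)\cap w(B)$. Let $K$ consist of the indices of $A$ and, for each of them, the least index of $B$ above it, if there is one. Then $K$ covers $B$. For part 2, replace $V$ by $V\cap w(A)$. Let $K$ consist of the indices of $A$ and the immediate successors of those that are not maximal in $\Lambda$. Then $K$ covers every formula. In both cases, $C$ is as required by Lemmas \ref{left} and \ref{right}.

Let $m$ be the number of diamonds in $\Cl(A)$. Then $m\le n$ and $|K|\le2m$. There are at most $2n\cdot2^n$ pairs $(k,t)$. For each of them, the formulas $\nu_k(t)$, $\nu_k(t)\wedge\beta_k(t)$, $\delta_k(t)$ and $\beta_k(t)$ are built from previously defined formulas with $O(n2^n)$ connectives. Another $O(n2^n)$ connectives give $C$. Hence $|C|=O(n^24^n)$.

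Let $e_k$ be the greatest modal depth of the formulas $\delta_j(s)$ and $\beta_j(s)$ with $j>k$, or $0$ if there are none. By induction along the recursion, $\delta_k(t)$ has depth at most $e_k+2d_k(t)$, and $\beta_k(t)$ has depth at most $e_k+2d_k(t)+1$. Summing over $k\in K$, we see that the depth of $C$ is at most $2m+|K|\le4n$.
\end{proof}

The construction makes no appeal to provability. Given the ordered set $K$, it produces $C$, as a directed acyclic graph, in time $2^{O(n)}$. For $\GL$ we have $|K|\le1$, so a formula with $m$ boxed subformulas in the usual syntax has uniform Lyndon interpolants of depth at most $2m+1$. The bounds in \cite{Vis96} and \cite{Kur20} are $4m+1$ and $3m+3$.

\section{Sharpness of the Results}
First we show that the hypothesis on $\Lambda$ in Theorem \ref{main2} is necessary, even if polarities are ignored. A logic has \textit{uniform interpolation} if, for every formula and every set of atoms, the formula has a strongest consequence in these atoms. This follows from uniform Lyndon interpolation by letting $V$ consist of all literals and marked literals over the given atoms.

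\begin{thm}
Let $\Lg$ be $\GLP_\Lambda$ or $\GLPS_\Lambda$. The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is right-discrete;
\item $\Lg$ has uniform Lyndon interpolation;
\item $\Lg$ has uniform interpolation.
\end{enumerate}
\end{thm}
\begin{proof}
It remains to derive 1 from 3. Suppose that $k$ is not maximal and has no immediate successor. Put
\[ E=\di kP\wedge[k][k]\ov P,\qquad A=\di k(Q\wedge E),\qquad B_j=\di k(Q\wedge[j]\bot). \]
For $j>k$, the formula $E$ implies $[j]\di kP$ by (v) and $[j][k]\ov P$ by (iv), so it implies $[j]\bot$. Hence $\Lg\vdash A\to B_j$. Assume that $C$ is a strongest consequence of $A$ in the atom $Q$. Then $\Lg\vdash C\to B_j$ for all $j>k$. Choose $k<i<j$ so that $C$ has no index in $(k,j]$, and put
\[ F=\di k(Q\wedge\di k\top\wedge[j]\bot). \]

We claim that $\Lg\vdash F\to C$. Otherwise, take an $\Lg$-tableau for $\{F,\ov C\}$ as in Corollary \ref{cons}. It does not involve $P$, and it has no edge with index in $(k,j)$. Its root has a $k$-child $u$ whose label contains $Q$, $\di k\top$ and $[j]\bot$. So $u$ has a $k$-child $v$, and by (R1) it has no child along an edge of index greater than $k$. Let $T_k(u)$ be as in Lemma \ref{completion}. Enlarge the labels as follows:
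\begin{itemize}
\item add $A$ at the root, and add $Q\wedge E$, $E$, $\di kP$, $[k][k]\ov P$ at $u$;
\item add $[k][k]\ov P$ and $[k]\ov P$ at all nodes of $T_k(u)$;
\item add $P$ at $v$, and add $\ov P$ at all other nodes of $T_k(u)$.
\end{itemize}
The labels remain types, and the two new diamonds have the witnesses $u$ and $v$. Condition (R1) is preserved, since the parent of $v$ is $u$, which does not receive $[k]\ov P$. Condition (R2) is preserved, since both ends of an edge of index greater than $k$ receive the same boxes. No box is added at the root. So we have an $\Lg$-tableau for $\{A,\ov C\}$, contrary to $\Lg\vdash A\to C$. This proves the claim.

It follows that $\Lg\vdash F\to B_i$. We have $\ov{B_i}=[k]G$, where $G=\ov Q\vee\di i\top$. Consider the tree whose root is labelled by $\{F,[k]G,G,\ov Q\}$ and has a single $k$-child. The label of this child consists of $[k]G$, $G$, $\di i\top$, and the formula $Q\wedge\di k\top\wedge[j]\bot$ with all its subconjunctions and conjuncts. The child in turn has a $k$-child and an $i$-child, both labelled by $\{\top,[k]G,G,\ov Q\}$. As $i<j$, this is a tableau for $\{F,\ov{B_i}\}$, and its root label is reflexive. This contradicts Corollary \ref{cons}.
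\end{proof}

Finally, the size $2^{O(n)}$ cannot be improved to $2^{o(n)}$, either for $\GL$ or for $\GLP$. Exponential lower bounds for $\GL$ are known \cite{CKW26,PF25}. For completeness, we include a short argument of the same kind, which has a linear exponent and allows higher modalities in the interpolant.

\begin{prop}
Let $\Lambda$ have a least element $0$. There are formulas $A_n$, $B_n$ of size $O(n)$ such that $\GLP_\Lambda\vdash A_n\to B_n$ and every Craig interpolant of this implication has size at least $2^n$.
\end{prop}
\begin{proof}
Put
\[ E(\vec P)=\bigwedge_{i=1}^n\big((Q_i\to[0]P_i)\wedge(\ov{Q_i}\to[0]\ov{P_i})\big),\qquad G(\vec P)=\di0\bigwedge_{i=1}^n(P_i\leftrightarrow Q_i). \]
Let $A_n$ be $E(\vec P)\wedge G(\vec P)$, and let $B_n$ be $E(\vec P')\to G(\vec P')$ with fresh atoms $\vec P'$. The implication is provable, since $E(\vec P)\wedge E(\vec P')$ implies $[0](P_i\leftrightarrow P_i')$ for all $i$. Let $C$ be an interpolant in the atoms $\vec Q$.

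Put $W=\{0,1\}^n$. For $a\in W$ and $U\subset W$, let $\mathcal M(a,U)$ be the following Kripke model. It has a root where $\vec Q$ takes the value $a$ and, for each $b\in U$, one leaf where $\vec Q$ takes the value $b$. The relation $R_0$ leads from the root to the leaves, and all other relations are empty. This frame validates $\GLP_\Lambda$. Give $\vec P$ and $\vec P'$ the value $a$ everywhere. At the root, $A_n$ is true if $a\in U$, and $B_n$ is false if $a\notin U$. So $C$ is true at the root iff $a\in U$.

Hence some modal subformula of $C$ of index $0$ has different values at the roots of $\mathcal M(a,W)$ and $\mathcal M(a,W\setminus\{a\})$. It has the form $\di0D$ or $[0]\ov D$, where $D$ is true at the leaf $a$ and at no other leaf. The value of $D$ at a leaf $b$ depends only on $b$. So this subformula determines $a$, and $|C|\ge2^n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bek10} L.~D. Beklemishev, \emph{Kripke semantics for provability logic GLP}, Ann. Pure Appl. Logic \textbf{161} (2010), 756--774.
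\bibitem{BFJ14} L.~D. Beklemishev, D.~Fern\'andez-Duque, and J.~J. Joosten, \emph{On provability logics with linearly ordered modalities}, Studia Logica \textbf{102} (2014), 541--566. Cited from arXiv:1210.4809.
\bibitem{Bil07} M.~B\'{\i}lkov\'a, \emph{Uniform interpolation and propositional quantifiers in modal logics}, Studia Logica \textbf{85} (2007), 1--31.
\bibitem{CKW26} B.~ten Cate, L.~B. Kuijer, and F.~Wolter, \emph{The size of interpolants in modal logics}, LICS 2026. Cited from arXiv:2511.04577.
\bibitem{DH00} G.~D'Agostino and M.~Hollenberg, \emph{Logical questions concerning the $\mu$-calculus: interpolation, Lyndon and {\L}o\'s-Tarski}, J. Symb. Log. \textbf{65} (2000), 310--332.
\bibitem{GL19} R.~Gor\'e and B.~Lellmann, \emph{Syntactic cut-elimination and backward proof-search for tense logic via linear nested sequents}, TABLEAUX 2019, Springer, 2019.
\bibitem{Ign93} K.~N. Ignatiev, \emph{On strong provability predicates and the associated modal logics}, J. Symb. Log. \textbf{58} (1993), 249--290.
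\bibitem{Jap86} G.~K. Japaridze, \emph{The modal logical means of investigation of provability}, Ph.D. thesis, Moscow State University, 1986.
\bibitem{Kur20} T.~Kurahashi, \emph{Uniform Lyndon interpolation property in propositional modal logics}, Arch. Math. Logic \textbf{59} (2020), 659--678.
\bibitem{PF25} K.~Papafilippou and D.~Fern\'andez-Duque, \emph{Exponential lower bounds on definable fixed points}, CSL 2025, LIPIcs, vol. 326, pp.~25:1--25:19.
\bibitem{Sha11} D.~S. Shamkanov, \emph{Interpolation properties for provability logics GL and GLP}, Proc. Steklov Inst. Math. \textbf{274} (2011), 303--316.
\bibitem{Sha14} D.~S. Shamkanov, \emph{Circular proofs for the G\"odel-L\"ob provability logic}, Math. Notes \textbf{96} (2014), 575--585; arXiv:1401.4002.
\bibitem{Sha15} D.~S. Shamkanov, \emph{Nested sequents for provability logic GLP}, Log. J. IGPL \textbf{23} (2015), 789--815.
\bibitem{Shav93} V.~Yu. Shavrukov, \emph{Subalgebras of diagonalizable algebras of theories containing arithmetic}, Dissertationes Math. \textbf{323} (1993).
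\bibitem{SS26a} B.~Sierra Miranda and T.~Studer, \emph{Uniform Lyndon interpolation via non-wellfounded proofs}, 2026, arXiv:2606.31890.
\bibitem{SS26b} B.~Sierra Miranda and T.~Studer, \emph{Proof theory and interpolation for Sacchetti's logics}, 2026, arXiv:2607.06359.
\bibitem{SS26c} B.~Sierra Miranda and T.~Studer, \emph{Proof theory for bimodal provability logics}, 2026, arXiv:2605.12351.
\bibitem{Vis96} A.~Visser, \emph{Uniform interpolation and layered bisimulation}, G\"odel '96, Lecture Notes in Logic, vol.~6, 1996, pp.~139--164.
\end{thebibliography}

\end{document}
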